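\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}

\title[Global linearization of Navier-Stokes]{Global smooth linearization of the 3D Navier-Stokes equations in the class of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes equations, linearization, semiflow selection, convex integration}

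\begin{document}

\begin{abstract}
We construct a $C^\infty$ diffeomorphism of the space $H^{-1}$ of solenoidal fields on the three-dimensional torus which fixes the origin and carries every solution of the heat equation to a weak solution of the Navier-Stokes equations.
The same map is a diffeomorphism of $H^s$ for all $s\in[-1,0)$, while no such linearization exists for $s\geq 0$.
The construction gives Lipschitz semigroups of weak solutions for both the Navier-Stokes and the Euler equations.
Orbits issued from $L^2$ have bounded kinetic energy, but in general they violate the Leray-Hopf conditions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Navier-Stokes equations on the torus $\T^3=(\R/2\pi\Z)^3$,
\begin{align}\label{eq:NS}
\begin{cases}
\partial_t u+\dvg(u\otimes u)+\nabla p=\nu\Delta u,\\
\dvg u=0,
\end{cases}
\end{align}
where $\nu=1$ unless stated otherwise.

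For $s\in\R$ let $H^s$ be the space of real, divergence-free, mean-zero fields with $\|u\|_s^2:=\sum_{k\neq0}|k|^{2s}|\hat u(k)|^2<\infty$.
The torus has unit mass, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ are the norm and the pairing of $L^2$.
We write $\Pi_N$ for the projection on the frequencies $|k|\leq N$, and $E_N:=\Pi_NH^0$.
By a \emph{weak solution} of \eqref{eq:NS} we mean a field $u\in C([0,\infty),H^{-1})\cap L^2_{loc}([0,\infty),H^0)$ such that
\begin{align}\label{eq:weak}
\langle u(t),\varphi\rangle-\langle u(0),\varphi\rangle
=\int_0^t\big(\nu\langle u,\Delta\varphi\rangle+\langle u\otimes u,\nabla\varphi\rangle\big)\,dt'
\end{align}
for all $t\geq0$ and all smooth divergence-free $\varphi$.

The Burgers equation is turned into the heat equation by a change of variables \cite{Ho50,Co51}, and it is an old question whether something similar is possible for \eqref{eq:NS}.
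We answer it in the class of weak solutions, where the linearization turns out to be global, smooth and close to the identity.

\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1/2]$ there is a bijection $\Psi:H^{-1}\to H^{-1}$, with $\Psi(0)=0$ and $D\Psi(0)=\Id$, enjoying the following properties.
\begin{itemize}
\item[\emph{i})] For each $s\in[-1,0)$, $\Psi$ is a $C^\infty$ diffeomorphism of $H^s$, and the maps $\Psi-\Id$, $\Psi^{-1}-\Id$ are bounded on $H^s$ together with all their derivatives. On $H^{-1}$, the map $\Psi-\Id$ and its first derivative are bounded by $\varepsilon$.
\item[\emph{ii})] For each $u_0\in H^{-1}$,
\[
t\mapsto S_tu_0:=\Psi\big(e^{t\Delta}\Psi^{-1}(u_0)\big)
\]
is a weak solution of \eqref{eq:NS} with initial datum $u_0$. The map $(t,u_0)\mapsto S_tu_0$ is continuous from $(0,\infty)\times H^{-1}$ to $H^0$.
\item[\emph{iii})] For each $r>0$, $\sup\{\|S_tu_0\|:t\geq0,\ u_0\in H^0,\ \|u_0\|\leq r\}<\infty$.
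\end{itemize}
\end{thm}

Hence $(S_t)_{t\geq0}$ is a semigroup of weak solutions which preserves $H^0$, depends smoothly on the datum in every $H^s$ with $s\in[-1,0)$, and satisfies
\begin{align}\label{eq:lip}
\|S_tu_0-S_tv_0\|_s\leq C_s\,e^{-t}\|u_0-v_0\|_s,\qquad u_0,v_0\in H^s,\quad t\geq0.
\end{align}
There are infinitely many such semigroups, because $\|S_tu_0-e^{t\Delta}u_0\|_{-1}\leq2\varepsilon$ and $e^{t\Delta}$ is not one of them.

The restriction $s<0$ cannot be removed, even locally and even if all weak solutions are allowed.

\begin{thm}\label{thm:sharp}
Let $s\geq0$ and let $\mathcal{O}\subset H^s$ be an open ball centred at the origin. There is no $\Psi\in C^2(\mathcal{O},H^s)$, with $\Psi(0)=0$ and $D\Psi(0)$ invertible, such that $t\mapsto\Psi(e^{t\Delta}z)$ is a weak solution of \eqref{eq:NS} for all $z\in\mathcal{O}$.
\end{thm}

We obtain Theorem \ref{thm:main} as a case of a more general statement, in which the viscosity may vanish and the dynamics of finitely many modes is arbitrary.

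\begin{thm}\label{thm:general}
Let $(\nu,\sigma)=(1,1)$ or $(\nu,\sigma)=(0,1/3)$. Given $N_0\geq1$ and $f\in C_c^\infty(E_{N_0},E_{N_0})$ with $f(0)=0$, let $\Phi_t$ be the semiflow of
\begin{align}\label{eq:model}
\dot z=-(-\Delta)^\sigma z+f(\Pi_{N_0}z).
\end{align}
Then Theorem \ref{thm:main} holds for \eqref{eq:NS} with viscosity $\nu$, provided $e^{t\Delta}$, $H^{-1}$ and $[-1,0)$ are replaced by $\Phi_t$, $H^{-\sigma}$ and $[-\sigma,0)$.
\end{thm}

For $\nu=0$ and $f=0$ this is a semigroup of weak solutions of the Euler equations obeying \eqref{eq:lip} for $s\in[-1/3,0)$.
For general $f$ it is a semiflow with an inertial manifold and prescribed dynamics, see Remark \ref{rmk:universal}.

The linearization problem has been studied so far for regular solutions.
Foias and Saut \cite{FoSa87} built an injective analytic map, with values in a Fr\'echet space, which brings \eqref{eq:NS} to a normal form. That normal form is linear if the Stokes spectrum has no resonances, but on $\T^3$ resonances are present; see the survey \cite{FoHoSa17}.
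The analogue of the Cole-Hopf transform in \cite{Oh17} leads to heat equations with a potential that depends on the solution.
The result closest to Theorem \ref{thm:main} is the recent Hartman-Grobman theorem of Liu, Lu and Shi \cite{LiLuSh26}: small strong solutions in $H^s$, $s>7/2$, are conjugate to the heat flow through a local homeomorphism, whose differentiability is left open.
The obstruction behind Theorem \ref{thm:sharp} is the classical one of Poincar\'e and Dulac, applied to a resonance of the kind studied in \cite{FoSa87}. The content of Theorem \ref{thm:main} is that this obstruction disappears as soon as $s<0$, and that the conjugacy then extends to the whole space.

Our method is convex integration, which goes back to Nash \cite{Na54} and Gromov \cite{Gr86}, who also developed its parametric form. It was brought to the Euler equations in \cite{DLSz09,DLSz13} and to the Navier-Stokes equations in \cite{BuVi19}.
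Weak solutions with prescribed datum were obtained in \cite{Wi11} for Euler, and in \cite{BuMoSz21,HoZhZh23,ChZeZh24} for Navier-Stokes; distributional data are treated in \cite{ChHo26}. These are existence results for one datum at a time. From \cite{BuMoSz21,HoZhZh23} we take the idea of perturbing a linear evolution that carries the datum.
Our building blocks are the Mikado flows of \cite{DaSz17}, concentrated as in \cite{MoSz18,Lu19}. The logarithmic profile which makes them usable for stationary problems in three dimensions is due to Zhao \cite{Zh26}; we give a short Fourier version of it in Section \ref{ssec:mikado}.
As in \cite{SaSz23,Zh26}, no quantitative relation among the frequencies is needed.

What is new in the proof is that the unknown of the iteration is the change of variables itself. We solve the conjugacy equation on larger and larger finite-dimensional factors of the phase space, by a map that is triangular with respect to frequency shells.
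Each new shell of the datum creates an error that no choice of parameters makes small, so the usual a priori decay of the Reynolds stress is lost. It is replaced by a recursive inequality which can be summed along every orbit (Lemma \ref{lem:recursion}).
The energy bound requires a second estimate, because $\Psi^{-1}$ is not known to preserve $H^0$, see Section \ref{ssec:energy}.

One more motivation comes from the selection problem. A Borel measurable semigroup of Leray-Hopf solutions exists by \cite{CaKa17}, and continuity of such selections is singled out as an open question in \cite{CHNR21}. Estimate \eqref{eq:lip} shows that, without the energy inequality, the semigroup law and even Lipschitz dependence on the datum in $H^s$, $s<0$, can be achieved, and in infinitely many ways.

We stress the limits of the result. Our orbits need not coincide with the strong solution when the datum is smooth, and this is unavoidable (Remark \ref{rmk:leray}). Thus we do not address the two questions just quoted from \cite{LiLuSh26} and \cite{CHNR21}, which concern strong and Leray-Hopf solutions. Also, for $u_0\in H^0$ we obtain only weak continuity in $L^2$ at $t=0$.

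\section{Preliminaries}

In this section and in the next one we are in the setting of Theorem \ref{thm:general}. We put
\[
X:=H^{-\sigma},\qquad A:=(-\Delta)^\sigma,\qquad F(z):=-Az+f(\Pi_{N_0}z).
\]
The spaces $E_N$ carry the norm of $X$. The letter $C$ denotes a constant that may change from line to line, and is universal unless a dependence is indicated.

\subsection{Reduction to an equation on the phase space}

Equation \eqref{eq:model} is a globally Lipschitz ODE on $E_{N_0}$, and it is linear on the remaining modes. By Duhamel's formula and $A\geq1$,
\begin{align}\label{eq:flowbound}
\|\Phi_tz\|_X\leq\|z\|_X+\sup\|f\|_X,\qquad t\geq0.
\end{align}
Moreover, $(t,z)\mapsto\Phi_tz$ is continuous from $[0,\infty)\times X$ to $X$ and from $(0,\infty)\times X$ to $H^\sigma$. For $t_0>0$ it is bounded in $H^\sigma$ when $t\geq t_0$ and $z$ stays in a bounded subset of $X$.
If $\Pi_Nz=0$, then $\|e^{-tA}z\|\leq t^{-1/2}e^{-tN^{2\sigma}/2}\|z\|_X$. Therefore
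\begin{align}\label{eq:smoothing}
\int_0^\infty\|e^{-tA}z\|^2dt=\tfrac12\|z\|_X^2,
\qquad
\int_0^\infty\|e^{-tA}z\|\,dt\leq3N^{-\sigma}\|z\|_X
\qquad\text{if }\Pi_Nz=0.
\end{align}

Let $\PP$ be the Leray projection on divergence-free, mean-zero fields, and
\[
B(u,v):=\tfrac12\PP\dvg(u\otimes v+v\otimes u).
\]
For $N\geq N_0$ and a smooth map $U:E_N\to E_{N'}$, we define the \emph{defect} of $U$ as
\begin{align}\label{eq:defect}
\D U(z):=DU(z)F(z)-\nu\Delta U(z)+B(U(z),U(z)).
\end{align}
Maps on $E_N$ are extended to $X$ by composition with $\Pi_N$. This is consistent with \eqref{eq:defect}, since $\Pi_NF=F\circ\Pi_N$. By the chain rule, $u(t):=U(\Phi_tz)$ is smooth and solves
\begin{align}\label{eq:NSR}
\partial_tu-\nu\Delta u+B(u,u)=\D U(\Phi_tz).
\end{align}
We will therefore look for a sequence of maps whose defects tend to zero.

\subsection{Size of the error}

Defects are measured by the smallest Reynolds stress that represents them. For a smooth, divergence-free, mean-zero field $g$, let
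\[
\|g\|_*:=\inf\big\{\|R\|_{L^1}:R\in C^\infty(\T^3,\R^{3\times3})\text{ symmetric},\ \PP\dvg R=g\big\},
\]
with the Frobenius norm on matrices. This is a seminorm, hence it is continuous on every $E_N$.
We will use that a Fourier multiplier which is smooth away from the origin and homogeneous of degree $-1$ is bounded on $L^1(\T^3)$. Indeed, the kernel of its $j$-th dyadic piece has $L^1$ norm $O(2^{-j})$.

\begin{lem}\label{lem:norm}
Let $g$ be as above, let $\varphi,h,u,v$ be smooth vector fields, and $\dvg\varphi=0$. Then
\begin{gather}
|\langle g,\varphi\rangle|\leq\|g\|_*\|\nabla\varphi\|_{L^\infty},
\qquad
\|B(u,v)\|_*\leq\big\||u|\,|v|\big\|_{L^1},\label{eq:norm1}\\
\|g\|_*\leq2\|g\|_{-1},
\qquad
\|\PP h\|_*\leq C\|h\|_{L^1}.\label{eq:norm2}
\end{gather}
If $\xi$ is a unit vector, $b$ is a smooth function and $V$ is a smooth vector field with $(\xi\cdot\nabla)V=0$, then
\begin{align}\label{eq:norm3}
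\|\PP(b\,\xi\dvg V)\|_*\leq C\|b\|_{C^1}\|V\|_{L^1}.
\end{align}
\end{lem}

\begin{proof}
The bounds \eqref{eq:norm1} follow from the definition. The symmetric tensor $R=\nabla\Delta^{-1}g+(\nabla\Delta^{-1}g)^T$ has divergence $g$, and $\|R\|_{L^1}\leq\|R\|\leq2\|g\|_{-1}$. For $g=\PP h$, this tensor is obtained from $h$ by a multiplier of degree $-1$. This proves \eqref{eq:norm2}. Finally,
\[
b\,\xi\dvg V=\dvg\big(b\,(\xi\otimes V+V\otimes\xi)\big)-(V\cdot\nabla b)\,\xi-(\xi\cdot\nabla b)\,V,
\]
and \eqref{eq:norm3} follows from \eqref{eq:norm2}.
\end{proof}

The linear parts of \eqref{eq:NS} and \eqref{eq:model} differ by the operator $T:=-A-\nu\Delta$. We have $T=0$ if $\nu=1$, and $T=-(-\Delta)^{1/3}$ if $\nu=0$. In both cases \eqref{eq:norm2} gives
\begin{align}\label{eq:T}
\|Tz\|_*\leq2\|z\|_X\leq2\|z\|,\qquad z\in E_N.
\end{align}

\subsection{Logarithmic Mikado flows}\label{ssec:mikado}

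Let $\Lambda$ consist of the nine unit vectors $e_i$ and $\xi_{ij}^\pm:=(e_i\pm e_j)/\sqrt2$, $i<j$. For every symmetric matrix $R$ and every number $\rho$,
\begin{align}\label{eq:geometric}
3\rho\,\Id-R=\sum_i(\rho-R_{ii})\,e_i\otimes e_i+\sum_{i<j}\sum_\pm(\rho\mp R_{ij})\,\xi_{ij}^\pm\otimes\xi_{ij}^\pm.
\end{align}
If $\rho>|R|$, the nine coefficients are positive and their sum is $9\rho-\tr R\leq11\rho$.

The next lemma is a variant of the logarithmic dipole of \cite{Zh26}.

\begin{lem}\label{lem:profile}
For $\xi\in\Lambda$ and $\delta>0$ there are real trigonometric polynomials $\psi:\T^3\to\R$ and $V:\T^3\to\R^3$, both invariant in the direction $\xi$, such that
\[
\int_{\T^3}\psi=0,\qquad\|\psi\|=1,\qquad\Delta\psi=\dvg V,\qquad\|\psi\|_{L^1}+\|V\|_{L^1}\leq\delta.
\]
\end{lem}

\begin{proof}
Choose $p,q\in\Z^3\setminus\{0\}$ orthogonal to each other and to $\xi$. The Fej\'er kernel
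\[
\vartheta_J(x):=\sum_{|m|,|n|<J}\Big(1-\frac{|m|}J\Big)\Big(1-\frac{|n|}J\Big)e^{i(mp+nq)\cdot x}
\]
is non-negative, has integral one, and is invariant in the direction $\xi$. Put $V_J:=\vartheta_J\,p$ and $\psi_J:=\Delta^{-1}\dvg V_J$. Then $\|V_J\|_{L^1}=|p|$, and $\|\psi_J\|_{L^1}\leq C$ because $\Delta^{-1}\dvg$ has degree $-1$. On the other hand, by monotone convergence,
\[
\lim_{J\to\infty}\|\psi_J\|^2=\sum_{(m,n)\neq(0,0)}\frac{m^2|p|^4}{(m^2|p|^2+n^2|q|^2)^2}=\infty.
\]
It suffices to divide $\psi_J$ and $V_J$ by $\|\psi_J\|$, with $J$ large.
\end{proof}

\begin{lem}\label{lem:block}
Let $a\in C^\infty(\T^3,\R)$, $\xi\in\Lambda$, $\kappa\geq1$ and $\delta>0$. There is a divergence-free trigonometric polynomial $W$ with $\Pi_\kappa W=0$, $\|W\|\leq\|a\|$ and
\[
\|B(W,W)-\PP\dvg(a^2\xi\otimes\xi)\|_*+\|\Delta W\|_*+\|W\|_{L^1}\leq\delta.
\]
\end{lem}

\begin{proof}
Truncating the Fourier series of $a$ does not increase $\|a\|$, and changes $a^2$ by an arbitrarily small amount in $L^1$. So we may assume that $a$ has frequencies $|k|\leq d$.
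Let $\lambda>\kappa+2d$ be an integer, take $\psi,V$ from Lemma \ref{lem:profile}, and set
\[
\psi_\lambda:=\psi(\lambda\,\cdot),\qquad Y:=a\psi_\lambda\xi,\qquad W:=\PP Y.
\]
Below, $C_a$ depends on $a$ but not on $\lambda,\psi,V$.

The frequencies of $Y$ have length at least $\lambda-d>\max\{\kappa,\lambda/2\}$, so $\Pi_\kappa W=0$. The function $\theta:=\psi^2-1$ has mean zero, hence $\theta(\lambda\,\cdot)$ is orthogonal to $a^2$, and $\|W\|\leq\|Y\|=\|a\|$. Since $\dvg Y=\psi_\lambda\,\xi\cdot\nabla a$, we have
\[
\|Y-W\|=\|\nabla\Delta^{-1}\dvg Y\|\leq C_a\lambda^{-1}.
\]
It follows that
\[
\|B(W,W)-B(Y,Y)\|_*\leq C_a\lambda^{-1},\qquad\|W\|_{L^1}\leq C_a(\lambda^{-1}+\|\psi\|_{L^1}).
\]

Next, let $b:=\xi\cdot\nabla(a^2)$ and $\Theta:=\lambda^{-1}(\nabla\Delta^{-1}\theta)(\lambda\,\cdot)$. The field $\Theta$ is invariant in the direction $\xi$, and $\|\Theta\|_{L^1}\leq C\lambda^{-1}$ because $\|\theta\|_{L^1}\leq2$. By \eqref{eq:norm3},
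\[
\|B(Y,Y)-\PP\dvg(a^2\xi\otimes\xi)\|_*=\|\PP(b\,\xi\dvg\Theta)\|_*\leq C_a\lambda^{-1}.
\]

For the viscous term we write
\[
\Delta Y=a\,\xi\dvg\big(\lambda V(\lambda\,\cdot)\big)+2\sum_i\partial_ia\;\xi\dvg(\psi_\lambda e_i)+\psi_\lambda\Delta a\;\xi.
\]
Since $\Delta W=\PP\Delta Y$, estimates \eqref{eq:norm2} and \eqref{eq:norm3} give $\|\Delta W\|_*\leq C_a(\lambda\|V\|_{L^1}+\|\psi\|_{L^1})$.
We conclude by choosing first $\lambda$ large, and then $\|\psi\|_{L^1}+\|V\|_{L^1}$ small.
\end{proof}

\section{Construction of the conjugacy}

\subsection{Main proposition and iteration}

One step of the scheme cancels the defect of a map on a compact set, by adding high frequencies. By the $C^m$ norm of a map we mean the largest of the suprema of its derivatives of order $0,\dots,m$.

\begin{prop}\label{prop:it}
Let $N\geq N_0$, and let $U:E_N\to E_N$ be smooth with $U(0)=0$. Let $K\subset E_N$ be compact, $\eta>0$ and $m\geq1$. Then there are $N'>N$ and $w\in C^\infty_c(E_N\setminus\{0\},E_{N'})$, with $\Pi_Nw=0$, such that
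\begin{align}
\|w\|_{C^m(E_N,H^{-\sigma/m})}&\leq\eta,\label{it:small}\\
\|Dw(z)F(z)-\nu\Delta w(z)\|_*&\leq\eta&&\text{for all }z\in E_N,\label{it:linear}\\
\|w(z)\|^2&\leq11\|\D U(z)\|_*+\eta&&\text{for all }z\in E_N,\label{it:energy}\\
\|\D(U+w)(z)\|_*&\leq\eta&&\text{for all }z\in K.\label{it:defect}
\end{align}
\end{prop}

We prove the proposition in Section \ref{ssec:perturbation}, after deducing the theorem from it.

We define integers $N_1<N_2<\dots$, larger than $N_0$, and smooth maps $U_n:E_{N_n}\to E_{N_n}$ with $U_n(0)=0$. We use the notation
\[
P_n:=\Pi_{N_n},\qquad Q_{n+1}:=P_{n+1}-P_n,\qquad K_n:=\{z\in E_{N_n}:\|z\|_X\leq n+1\}.
\]
Start from $U_0:=P_0$ and $\tau_{-1}:=1$. Given $N_n$ and $U_n$, proceed in this order.
\begin{enumerate}
\item Apply Proposition \ref{prop:it} to $U_n$ with $K=K_n$, $\eta=\varepsilon2^{-n-1}$ and $m=n+1$. Call $w_{n+1}$ the resulting map, and put $\tilde U_n:=U_n+w_{n+1}$.
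\item Put $L_n:=1+\sup_{K_n}\|\tilde U_n\|$, and choose $\tau_n\in(0,\tau_{n-1}/2]$ such that
\begin{align}\label{eq:tau}
\tau_n\sup_{z\in K_n}\|DU_n(z)F(z)\|\leq1.
\end{align}
\item Choose $N_{n+1}>N_n$ so large that $w_{n+1}$ takes values in $E_{N_{n+1}}$ and
\begin{align}\label{eq:N}
L_nN_{n+1}^{-\sigma}\leq2^{-n-1},\qquad L_n\exp\big(-N_{n+1}^{2\sigma}\tau_n\big)\leq2^{-n-1}.
\end{align}
\item Put $U_{n+1}:=\tilde U_n+Q_{n+1}$.
\end{enumerate}
Thus $w_n(z)$ depends only on $P_{n-1}z$ and lies in the range of $Q_n$. In particular the fields $w_n(z)$ are mutually orthogonal. The conjugacy is
\[
\Psi:=\Id+\sum_{n\geq1}w_n,\qquad\text{and it satisfies}\qquad P_n\Psi=U_n=P_n+\sum_{k=1}^nw_k.
\]
For $z\in X$ and $n\geq1$ we abbreviate
\[
\omega_n:=\|w_n(z)\|,\qquad\zeta_n:=\|Q_nz\|,\qquad
\Gamma_n:=\zeta_n^2+\zeta_{n+1}^2+L_{n-1}\zeta_{n+1}+2^{-n}.
\]
Each $\omega_n$ is a bounded function of $z$, because $w_n$ has compact support in $E_{N_{n-1}}$.

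\begin{lem}\label{lem:recursion}
Let $M\geq1$ be an integer, $\|z\|_X\leq M$ and $n\geq M$. Then, with a universal constant $C$,
\begin{gather}
\omega_{n+2}^2\leq\tfrac12\omega_{n+1}^2+C\,\Gamma_n,\label{eq:onestep}\\
\sum_{k\geq n+2}\omega_k^2\leq\omega_{n+1}^2+2C\sum_{k\geq n}\Gamma_k.\label{eq:summed}
\end{gather}
\end{lem}

\begin{proof}
Since $Q_{n+1}F(z)=-AQ_{n+1}z$, we have
\[
\D U_{n+1}(z)=\D\tilde U_n(z)+TQ_{n+1}z+2B(\tilde U_n(z),Q_{n+1}z)+B(Q_{n+1}z,Q_{n+1}z).
\]
The assumptions give $P_nz\in K_n$ and $P_{n-1}z\in K_{n-1}$. The first inclusion and \eqref{it:defect} yield $\|\D\tilde U_n(z)\|_*\leq2^{-n}$. The second one and the identity $\tilde U_n=\tilde U_{n-1}+Q_n+w_{n+1}$ yield
\[
\|\tilde U_n(z)\|\leq L_{n-1}+\zeta_n+\omega_{n+1}.
\]
Hence, by \eqref{it:energy}, \eqref{eq:norm1} and \eqref{eq:T},
\[
\omega_{n+2}^2\leq11\Big(2^{-n}+2\zeta_{n+1}+2(L_{n-1}+\zeta_n+\omega_{n+1})\zeta_{n+1}+\zeta_{n+1}^2\Big)+2^{-n}.
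\]
Young's inequality and $L_{n-1}\geq1$ give \eqref{eq:onestep}. To get \eqref{eq:summed}, sum \eqref{eq:onestep} over finitely many consecutive indices starting from $n$, absorb half of the sum on the left, and pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\subsubsection{The diffeomorphism}
Let $w:=\sum_nw_n$, and fix $s\in[-\sigma,0)$ and $j\geq0$. For $n\geq\max\{j,\sigma/|s|\}$, estimate \eqref{it:small} gives $\|w_n\|_{C^j(X,H^s)}\leq\varepsilon2^{-n}$. The finitely many remaining terms have finite $C^j(X,H^s)$ norm. So $w:X\to H^s$ is smooth, and it is bounded with all its derivatives. For $s=-\sigma$ and $j=1$ the estimate applies to all $n\geq1$, whence $\|w\|_{C^1(X,X)}\leq\varepsilon\leq1/2$.

By the contraction principle and the inverse function theorem, $\Psi$ is a $C^\infty$ diffeomorphism of $X$, and the derivatives of $\Psi^{-1}$ of positive order are bounded. Then $\Psi^{-1}-\Id=-w\circ\Psi^{-1}$ is also a smooth map from $X$ to $H^s$, bounded with all its derivatives. Therefore $\Psi$ and $\Psi^{-1}$ both preserve $H^s$, and \emph{i}) follows. Each $w_n$ vanishes near the origin, so $\Psi(0)=0$ and $D\Psi(0)=\Id$.

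\subsubsection{Continuity for positive times}\label{ssec:continuity}
Let $M\geq1$ be an integer and $\|z\|_\sigma\leq M$. By \eqref{eq:N},
\[
\zeta_{n+1}\leq L_{n-1}\zeta_{n+1}\leq ML_{n-1}N_n^{-\sigma}\leq M2^{-n},\qquad n\geq1,
\]
so $\Gamma_n\leq C_M2^{-n}$. As $\omega_{M+1}$ is bounded, \eqref{eq:onestep} gives $\omega_n^2\leq C_Mn2^{-n}$. The series defining $w$ thus converges in $H^0$, uniformly on bounded subsets of $H^\sigma$. Consequently
\begin{align}\label{eq:Hsigma}
\Psi:H^\sigma\to H^0\text{ is continuous, and bounded on bounded sets.}
\end{align}
Since $S_t=\Psi\circ\Phi_t\circ\Psi^{-1}$ and $\Phi_t$ is smoothing, this proves the continuity claimed in \emph{ii}).

\subsubsection{Passage to the limit in the equation}
Fix $u_0\in X$, and put $z:=\Psi^{-1}(u_0)$ and $u(t):=\Psi(\Phi_tz)$. Then $u\in C([0,\infty),X)$ and $u(0)=u_0$. We write $\omega_k(t),\zeta_k(t),\Gamma_k(t)$ for the above quantities evaluated at $\Phi_tz$. By \eqref{eq:flowbound} there is an integer $M\geq1$ with $\|\Phi_tz\|_X\leq M$ for all $t\geq0$.

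We have $Q_k\Phi_tz=e^{-tA}Q_kz$ for $k\geq1$. Hence \eqref{eq:smoothing} and \eqref{eq:N} give
\[
\sum_{k\geq1}\int_0^\infty\zeta_k(t)^2dt\leq\tfrac12M^2,
\qquad
\int_0^\infty L_{k-1}\zeta_{k+1}(t)\,dt\leq3M2^{-k}.
\]
So $\sum_k\Gamma_k$ is locally integrable on $[0,\infty)$, and by \eqref{eq:summed} with $n=M$ the same is true of $\sum_k\omega_k^2$. Put $u_n(t):=\tilde U_n(\Phi_tz)$. By orthogonality,
\[
\|u(t)-u_n(t)\|^2\leq2\sum_{k\geq n+1}\zeta_k(t)^2+2\sum_{k\geq n+2}\omega_k(t)^2.
\]
Therefore $u_n\to u$ in $L^2_{loc}([0,\infty),H^0)$. Also $u_n(t)\to u(t)$ in $X$ for every $t\geq0$.

For $n\geq M$ the orbit $P_n\Phi_tz$ stays in $K_n$. By \eqref{eq:NSR}, \eqref{it:defect} and \eqref{eq:norm1}, the field $u_n$ satisfies \eqref{eq:weak} up to an error of size at most $2^{-n}t\|\nabla\varphi\|_{L^\infty}$. Letting $n\to\infty$ we see that $u$ is a weak solution, which completes \emph{ii}).

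\subsubsection{Estimate on the energy}\label{ssec:energy}
Assume now $u_0\in H^0$ and $\|u_0\|\leq r$, and keep the previous notation. Since $\|z\|_X\leq r+1$, we can take $M$ depending only on $r$ and $f$. In this step $C$ may depend on $r$, $f$ and $\Psi$, but not on $u_0,t,n,k$.

We need a bound on the defect that does not use the recursion. Directly from \eqref{eq:defect}, for $y\in X$,
\[
\D U_k(y)=TP_ky+f(P_0y)+\sum_{l=1}^k\big(Dw_l(y)F(y)-\nu\Delta w_l(y)\big)+B(U_k(y),U_k(y)).
\]
Take $y=\Phi_tz$, so that $U_k(y)=P_ku(t)$. By \eqref{eq:T}, \eqref{it:linear} and \eqref{eq:norm1} we get $\|\D U_k(y)\|_*\leq C+\|P_ku(t)\|^2$. Then \eqref{it:energy} gives
\begin{align}\label{eq:second}
\omega_{k+1}(t)\leq C\big(1+\|P_ku(t)\|\big),\qquad k\geq0,\quad t\geq0.
\end{align}
In particular $\omega_k(0)\leq C$ for all $k\geq1$. Since $Q_kz=Q_ku_0-w_k(z)$, also $\zeta_k(0)\leq C$, and so
\begin{align}\label{eq:shells}
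\zeta_{k+1}(t)\leq C\exp\big(-N_k^{2\sigma}t\big),\qquad k\geq0,\quad t\geq0.
\end{align}

For $t\geq\tau_M$ the point $\Phi_tz$ is bounded in $H^\sigma$, and $\|u(t)\|\leq C$ by \eqref{eq:Hsigma}.
For $0<t<\tau_M$, let $n\geq M$ be such that $\tau_{n+1}\leq t<\tau_n$. We distinguish three groups of frequencies.

\emph{Shells up to $n$.} We have $P_nu(t')=U_n(\Phi_{t'}z)$ and $P_n\Phi_{t'}z\in K_n$ for all $t'$. So \eqref{eq:tau} gives $\|P_nu(t)-P_nu_0\|\leq1$, and $\|P_nu(t)\|\leq r+1$.

\emph{The next four shells.} By \eqref{eq:second} and \eqref{eq:shells}, for every $k$,
\[
\|P_{k+1}u(t)\|\leq\|P_ku(t)\|+\zeta_{k+1}(t)+\omega_{k+1}(t)\leq C\big(1+\|P_ku(t)\|\big).
\]
Using this for $k=n,\dots,n+3$, and \eqref{eq:second} once more, we obtain $\|P_{n+4}u(t)\|+\omega_{n+4}(t)\leq C$.

\emph{The tail.} If $k\geq n+2$, then $t\geq\tau_{k-1}$. Hence \eqref{eq:shells} and \eqref{eq:N} give
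\[
\zeta_{k+1}(t)\leq L_{k-1}\zeta_{k+1}(t)\leq C2^{-k}.
\]
Thus $\Gamma_k(t)\leq C2^{-k}$ for $k\geq n+3$. Applying \eqref{eq:summed} with $n+3$ in place of $n$, we find
\[
\|u(t)-P_{n+4}u(t)\|^2\leq2\sum_{k\geq n+5}\big(\zeta_k(t)^2+\omega_k(t)^2\big)\leq2\,\omega_{n+4}(t)^2+C\leq C.
\]

Altogether $\|u(t)\|\leq C$, which is \emph{iii}). This proves Theorem \ref{thm:general}, and Theorem \ref{thm:main} is the case $\nu=1$, $f=0$. \qed

\begin{rmk}[Prescribed dynamics]\label{rmk:universal}
The finite-dimensional manifold $\Psi(E_{N_0})$ is invariant under $S_t$ and contained in $H^0$. Every orbit approaches an orbit on it exponentially fast, because
\[
\|\Psi(\Phi_tz)-\Psi(\Phi_tP_0z)\|_X\leq\tfrac32e^{-t}\|z\|_X.
\]
Now take any smooth vector field on a closed manifold $\mathcal{M}$. For $N_0$ large we can embed $\mathcal{M}$ in $E_{N_0}\setminus\{0\}$, and choose $f$ so that $F$ restricts to the given field. Its flow is then smoothly conjugate to the action of $S_t$ on the submanifold $\Psi(\mathcal{M})$ of $X$. So every such flow is realized by weak solutions of the unforced Euler or Navier-Stokes equations on the flat torus. This is a weak-solution analogue of the universality studied in \cite{Ta18} for smooth Euler flows on variable Riemannian manifolds.
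\end{rmk}

\subsection{Proof of Proposition \ref{prop:it}}\label{ssec:perturbation}

Set $g:=\D U$ and $\delta:=\eta/33$. The map $g:E_N\to E_{2N}$ is smooth, and $g(0)=0$ because $U(0)=F(0)=0$.

\subsubsection{Localization in the phase space}
The set $K':=\{z\in K:\|g(z)\|_*\geq\delta\}$ is compact and does not contain the origin. If it is empty we take $w=0$. Otherwise we cover it with finitely many open balls $O_j\subset E_N\setminus\{0\}$, with centres $y_j$, such that
\begin{align}\label{eq:osc}
\|g(z)-g(y_j)\|_*\leq\delta\qquad\text{for }z\in O_j.
\end{align}
Choose $\chi_j\in C_c^\infty(O_j)$ with $\sum_j\chi_j^2\leq1$ everywhere and $\sum_j\chi_j^2=1$ on $K'$. Then for $z\in K$
\begin{align}\label{eq:localization}
\Big\|g(z)-\sum_j\chi_j^2g(y_j)\Big\|_*
\leq\Big(1-\sum_j\chi_j^2\Big)\|g(z)\|_*+\sum_j\chi_j^2\|g(z)-g(y_j)\|_*\leq\delta.
\end{align}

\subsubsection{The amplitudes}
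For each $j$ pick a smooth symmetric tensor $R_j$ with $\PP\dvg R_j=g(y_j)$ and $\|R_j\|_{L^1}\leq\|g(y_j)\|_*+\delta$. Apply \eqref{eq:geometric} pointwise with $R=R_j$ and $\rho=(\delta^2+|R_j|^2)^{1/2}$. Let $a_{j,\xi}$, $\xi\in\Lambda$, be the square roots of the coefficients; these functions are smooth. Since $\PP\dvg(\rho\,\Id)=0$, the fields $G_{j,\xi}:=\PP\dvg(a_{j,\xi}^2\,\xi\otimes\xi)$ satisfy
\begin{align}\label{eq:amplitudes}
\sum_{\xi\in\Lambda}G_{j,\xi}=-g(y_j),
\qquad
\sum_{\xi\in\Lambda}\|a_{j,\xi}\|^2\leq11\big(\|g(y_j)\|_*+2\delta\big).
\end{align}

\subsubsection{The perturbation}
Order the pairs $\alpha=(j,\xi)$ in any way, let $I$ be their number, and write $\chi_\alpha:=\chi_j$. We choose the building blocks $W_\alpha$ one after the other. Suppose that $W_\beta$ is known for all $\beta<\alpha$. Take $\kappa_\alpha\geq N$ larger than all the frequencies of these blocks, and so large that
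\begin{align}\label{eq:kappa}
\|\chi_\alpha\|_{C^m}\,\kappa_\alpha^{-\sigma/m}\|a_\alpha\|\leq\delta/I.
\end{align}
Lemma \ref{lem:block}, together with $\|W\|_*\leq C\|W\|_{L^1}$, provides a divergence-free trigonometric polynomial $W_\alpha$ with $\Pi_{\kappa_\alpha}W_\alpha=0$, $\|W_\alpha\|\leq\|a_\alpha\|$ and
\begin{align}
\|B(W_\alpha,W_\alpha)-G_\alpha\|_*&\leq\delta/I,\label{eq:W1}\\
\sup_{z\in E_N}|D\chi_\alpha(z)F(z)|\;\|W_\alpha\|_*+\|\Delta W_\alpha\|_*&\leq\delta/I,\label{eq:W2}\\
2\Big(\sup_{z\in K}\|U(z)\|_{L^\infty}+\sum_{\beta<\alpha}\|W_\beta\|_{L^\infty}\Big)\|W_\alpha\|_{L^1}&\leq\delta/I.\label{eq:W3}
\end{align}
We define
\[
w(z):=\sum_\alpha\chi_\alpha(z)W_\alpha.
\]
This map is smooth and compactly supported in $E_N\setminus\{0\}$. It takes values in some $E_{N'}$, and $\Pi_Nw=0$.

\subsubsection{Estimates on the perturbation}
Since $\|W_\alpha\|_{-\sigma/m}\leq\kappa_\alpha^{-\sigma/m}\|a_\alpha\|$, the bound \eqref{it:small} follows from \eqref{eq:kappa}.
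By \eqref{eq:W2}, for all $z\in E_N$,
\begin{align}\label{eq:linear}
\|Dw(z)F(z)-\nu\Delta w(z)\|_*\leq\delta,
\end{align}
which gives \eqref{it:linear}. The blocks have disjoint spectra, so \eqref{eq:amplitudes} and \eqref{eq:osc} imply
\[
\|w(z)\|^2=\sum_\alpha\chi_\alpha(z)^2\|W_\alpha\|^2
\leq11\sum_j\chi_j(z)^2\big(\|g(z)\|_*+3\delta\big)\leq11\|g(z)\|_*+\eta.
\]
This is \eqref{it:energy}.

\subsubsection{The new defect}
By the first identity in \eqref{eq:amplitudes},
\begin{align*}
\D(U+w)
&=\underbrace{g-\sum_j\chi_j^2g(y_j)}_{\text{localization error}}
+\underbrace{\sum_\alpha\chi_\alpha^2\big(B(W_\alpha,W_\alpha)-G_\alpha\big)}_{\text{oscillation error}}\\
&\quad+\underbrace{Dw\,F-\nu\Delta w}_{\text{linear error}}
+\underbrace{2\sum_\alpha\chi_\alpha B\Big(U+\sum_{\beta<\alpha}\chi_\beta W_\beta,\,W_\alpha\Big)}_{\text{interaction error}}.
\end{align*}
On $K$, each of the four errors has $\|\cdot\|_*$ at most $\delta$. This follows from \eqref{eq:localization}, \eqref{eq:W1} and \eqref{eq:linear} for the first three, and from \eqref{eq:W3} and \eqref{eq:norm1} for the last one. Hence \eqref{it:defect} holds. \qed

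\section{Obstruction to linearization in the energy space}

Here $\nu=1$. We use the divergence-free fields
\[
v:=(\sin x_2,\,0,\,\sin x_1),\qquad h:=(v\cdot\nabla)v=(0,\,0,\,\cos x_1\sin x_2).
\]
They realize the resonance $1+1=2$ of the Stokes spectrum:
\[
\Delta v=-v,\qquad\Delta h=-2h,\qquad\langle v,h\rangle=0,\qquad\langle v\otimes v,\nabla h\rangle=-\|h\|^2=-\tfrac14.
\]

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that such a map $\Psi$ exists, and put $\mathcal{L}:=D\Psi(0)$. Since $s\geq0$,
\begin{align}\label{eq:taylor}
\|\Psi(y)-\mathcal{L}y\|\leq C\|y\|_s^2\qquad\text{for small }y\in H^s,
\end{align}
with $C$ depending on $\Psi$. Let $z:=\mathcal{L}^{-1}v$ and, for small $r>0$, consider the weak solution $u_r(t):=\Psi(re^{t\Delta}z)$. By \eqref{eq:taylor}, $r^{-1}u_r(t)\to\mathcal{L}e^{t\Delta}z$ in $L^2$ as $r\to0$, uniformly in $t$. Divide \eqref{eq:weak} by $r$ and let $r\to0$. The quadratic term disappears, so $\mathcal{L}e^{t\Delta}z$ solves the heat equation with datum $v$. Thus $\mathcal{L}e^{t\Delta}z=e^{-t}v$, and $e^{t\Delta}z=e^{-t}z$ because $\mathcal{L}$ is injective.

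Now fix a small $r>0$. By \eqref{eq:taylor}, $u_r(t)=re^{-t}v+O(e^{-2t})$ in $L^2$ as $t\to\infty$. In particular $\gamma(t):=\langle u_r(t),h\rangle=O(e^{-2t})$. On the other hand, \eqref{eq:weak} with $\varphi=h$ gives
\[
\gamma'+2\gamma=\langle u_r\otimes u_r,\nabla h\rangle=-\tfrac14r^2e^{-2t}+O(e^{-3t}).
\]
Hence $e^{2t}\gamma(t)=-\tfrac14r^2t+O(1)$ is unbounded, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:leray}
The same resonance explains why the orbits in Theorem \ref{thm:main} cannot all be Leray-Hopf solutions. Let $\Psi$ be any $C^2$ diffeomorphism of $H^{-1}$ with $\Psi(0)=0$ and $D\Psi(0)=\Id$, and fix $t>0$. As $r\to0$,
\[
\Psi\big(e^{t\Delta}\Psi^{-1}(rv)\big)=re^{-t}v+\frac{r^2}2\big(e^{-2t}-e^{t\Delta}\big)D^2\Psi(0)[v,v]+o(r^2),
\]
and the pairing of this field with $h$ is $o(r^2)$. The strong solution with datum $rv$ is instead $re^{-t}v-r^2te^{-2t}h+O(r^3)$. So the two differ for all small $r>0$, and by weak-strong uniqueness the orbit of $rv$ is not Leray-Hopf.
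\end{rmk}

\end{document}
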